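# Gluing an arbitrary rational map along the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two rational maps with superattracting basins of the same degree can be glued topologically, by deleting the basins and identifying their boundaries. Earlier realization theorems for this construction restrict the critical orbits of both maps. We prove that one of the two maps may be arbitrary. It is enough that one map is a polynomial, and that one map, possibly the same one, has no free critical orbit accumulating on its closed basin. The resulting rational map contains a quasiconformal copy of the Julia set of the arbitrary map. The proof finds a fixed point of a skinning map. It needs neither Thurston's characterization theorem nor the rigidity theory of puzzles.

## 1. Introduction

Mating and tuning build a holomorphic dynamical system out of two simpler ones. A third operation of this kind glues two maps along the boundaries of two attracting basins. Zhang [Z] proved that the gluing of two postcritically finite maps is rational when one of them is a polynomial; see also [Wu]. Wu and Zhang [WZ] went beyond the finite case. They glued polynomials which have no indifferent cycles and whose critical points in the Julia set are non-renormalizable. They raised the problem of removing these restrictions, and pointed to the difficult case of a parabolic point glued to a small Julia set that is not locally connected.

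The proof in [WZ] approximates by hyperbolic maps and identifies the limit by the shrinking of puzzle pieces. Such an argument requires a detailed understanding of both maps. Here we give a method which requires none of one of them.

### 1.1. Statement of the main result

A *marked map* is a rational map $f$ with a superattracting fixed point whose immediate basin $D_f$ contains no other critical point, together with a Böttcher map
$$\gamma_f:\mathbb D\to D_f,\qquad f(\gamma_f(z))=\gamma_f(z^{d_0}),\qquad d_0\ge 2 .$$
We write $\mathcal B_f=\bigcup_n f^{-n}(D_f)$ for the full basin. A *marked polynomial* is a polynomial for which $D_f$ is bounded. In that case $D_f$ is a Jordan domain [RY].

The *independence condition* of [WZ] says that the other critical orbits do not enter $D_f$. We call a marked map $g$ *separated* if $D_g$ is a Jordan domain and the closure of the other critical orbits is disjoint from $\overline{D_g}$. We put
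$$\Lambda_g=\{z: g^n(z)\notin \overline{D_g}\ \text{ for all } n\ge0\}.$$

**Main Theorem.** *Let $f$ and $g$ be marked maps of degrees $d_1$ and $d_2$, with the same $d_0$. Suppose that $g$ is separated and that at least one of $f,g$ is a marked polynomial. Then there are a rational map $G$ of degree $d_1+d_2-d_0$ and maps $\phi,\psi$ with the following properties.*

1. *$\phi$ is a $K$-quasiconformal homeomorphism of the sphere, $\bar\partial\phi=0$ almost everywhere outside $\mathcal B_f$, and $G\circ\phi=\phi\circ f$ outside $D_f$. The constant $K$ depends only on $g$ and $d_1$.*

2. *$\psi$ is a homeomorphism from $\Lambda_g$ onto $\Lambda_G=\{w: G^n(w)\in\phi(D_f)\text{ for all }n\geq 0\}$. It conjugates $g$ to $G$ and is conformal on every Fatou component of $g$ outside $\mathcal B_g$.*

3. *If $D_f$ is a Jordan domain, then $\psi$ extends to a homeomorphism of the sphere such that $G\circ\psi=\psi\circ g$ outside $D_g$, and*
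$$\psi(\widehat{\mathbb C}\setminus \overline{D_g})=\phi(D_f),\qquad \psi(\gamma_g(\bar\zeta))=\phi(\gamma_f(\zeta))\quad(\zeta\in\mathbb T).$$

*If $D_f$ is a Jordan domain, $f$ satisfies the independence condition and $g$ is hyperbolic, then (1)–(3) determine $G$ up to Möbius conjugacy.*

In case (3) we call $G$ a *geometric gluing* of $f$ and $g$. Suppose both maps are marked polynomials. Then the images of their basins of infinity are immediate basins of $G$, of degrees $d_1$ and $d_2$. Their boundaries are $\phi(\mathcal J_f)$ and $\psi(\mathcal J_g)$, and these meet exactly in the Jordan curve $\phi(\partial D_f)$. Thus $G$ is a simultaneous uniformization in the sense of [WZ].

Nothing is assumed about the other critical orbits of $f$. The map may be infinitely renormalizable and may have Cremer points or Herman rings. Its Julia set may be disconnected or have positive area. The boundary $\partial D_f$ may carry parabolic points and recurrent critical points, and other critical points may fall into $D_f$. The dynamics of $g$ away from $\overline{D_g}$ is unrestricted as well.

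The theorem does not cover pairs in which the critical orbits of *both* maps accumulate on the basin boundaries. So it does not contain the theorems of [Z] and [WZ], which allow some such pairs, and it does not extend the gluing operator to all pairs of polynomials.

### 1.2. Examples of the gluing

*One hyperbolic map.* A hyperbolic map with a Jordan basin and the independence condition is separated. Hence such a polynomial can be glued with every marked rational map having a Jordan basin and the same $d_0$. Likewise such a rational map, for instance one with a Sierpiński carpet Julia set, can be glued with every marked polynomial with the same $d_0$.

*A parabolic point against a small Julia set.* Consider the family $z^3+\frac32\alpha z^2$, studied in [R] and [WZ]. Let $g$ be a member whose free critical point lies in a small quadratic filled Julia set meeting $\overline{D_g}$ exactly at its $\beta$-fixed point. If the small map is renormalizable again, its postcritical set avoids $\beta$ [Mc2, Chapter 7], so $g$ is separated. This includes the infinitely renormalizable small Julia sets that are not locally connected [Mi]. Such a $g$ can be glued with every marked map with a Jordan basin and $d_0=2$, even when $\beta$ is matched with a parabolic point.

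*Tuning.* Let $g$ be a separated marked polynomial. Let $f$ be a polynomial of degree $d_0$ with connected Julia set, and mark its basin of infinity. Then $G$ is a polynomial containing a hybrid copy of the filled Julia set of $f$. This is Douady–Hubbard tuning in a fixed Fatou component; for primitive postcritically finite hyperbolic $g$ it is a case of the theorem of Shen and Wang [SW]. Parts (1) and (2) show that $g$ can be tuned in the same way by any marked *rational* map.

### 1.3. Strategy of the proof

Give $D_f$ a new conformal structure and spread it over $\mathcal B_f$. This changes the conformal structure of the outside of $D_f$. Insert that outside in place of $D_g$ and of all its preimages. This changes the outside of $D_g$, which can in turn be inserted in place of $D_f$. A gluing is a fixed point of this loop. The scheme is modelled on Thurston's skinning map for three-manifolds; see [Mc1].

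Since $\partial D_f$ may be wild, we cut $D_f$ along an analytic curve close to its boundary. We obtain approximate fixed points from Schauder's theorem (§3), using bounds that come from the basin of infinity of the polynomial (§4). The deformations of $f$ are then uniformly quasiconformal, which is why $f$ can be arbitrary. The deformations of $g$ need not be, and we show separately that they converge (§5).

One modulus estimate, Lemma 2.1, controls all deformations of $g$. It is a variant of Schramm's transboundary extremal length [Sch]. Distortion bounds of a related kind were obtained by Kahn [K], whose bounds are used in [SW], and by Cui and Tan [CT].

## 2. Deformations of a separated map

A *deformation* of a marked map $f$ is a quasiconformal homeomorphism $\phi$ of the sphere whose Beltrami coefficient $\mu$ vanishes outside $\mathcal B_f$ and satisfies $f^*\mu=\mu$ outside $D_f$. Any Beltrami coefficient on $D_f$, pulled back by the first entry map, defines a deformation with the same maximal dilatation. The quasiregular map $\phi f\phi^{-1}$ has vanishing $\bar\partial$-derivative almost everywhere outside $\phi(D_f)$.

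We write $\operatorname{Mod}$ for the modulus of a curve family, that is, the reciprocal of its extremal length. The letter $C$ denotes constants depending only on $g$, and in §4.2 also on $d_1$.

### 2.1. Bubbles and collars

Let $g$ be separated and write $D=D_g$. After a Möbius conjugation, $\gamma_g(0)=\infty$. Then $Y=\widehat{\mathbb C}\setminus\overline D$ is a bounded Jordan domain.

Choose Jordan domains $V\Subset V^+$ containing $\overline D$, with $V^+$ disjoint from the other critical orbits. The only critical value of $g^n$ in $V^+$ is $\infty$. So each component of $g^{-n}(V^+)$ is a disk containing exactly one component of $g^{-n}(D)$. Let $V_n$ be the component of $g^{-n}(V)$ containing $D$.

Small disks centered on $\partial D$ have univalent pullbacks, whose diameters tend uniformly to zero by the Shrinking Lemma [LM]. This has two consequences.

- If $V$ is chosen close enough to $\overline D$, the domains $V_n$ shrink to $\overline D$.
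- Small arcs of $\partial D$ are carried to arcs of definite size with bounded distortion, so $\partial D$ is a quasicircle.

Fix a quasiconformal homeomorphism $\tau$ of the sphere with $\tau(z)=\gamma_g(1/z)$ for $|z|\ge1$. Then $\tau(\mathbb D)=Y$ and $g(\tau(\zeta))=\tau(\zeta^{d_0})$ on $\mathbb T$.

A *bubble* is a component $B\neq D$ of $\mathcal B_g$. Its *generation* is the least $n$ with $g^n(B)=D$. The branch $\beta_B$ of $g^{-n}$ taking $D$ to $B$ is univalent on $V^+$. Its image is disjoint from $\overline D$ and from the closure of every other bubble of generation at most $n$.

Put $\delta_B=\operatorname{diam}B$. By the Koebe theorem, $\beta_B$ is $C\delta_B$-Lipschitz on $\partial D$, and
$$\operatorname{diam}\beta_B(V)\le C\delta_B,\qquad \delta_B^2\le C\operatorname{area}B,\qquad \operatorname{dist}(\beta_B(V),\partial\beta_B(V^+))\ge \delta_B/C. \tag{2.1}$$
Hence $\sum\delta_B^2<\infty$, and for distinct bubbles $B,B'$,
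$$\operatorname{dist}(\beta_B(V),D)\ge\delta_B/C,\qquad \operatorname{dist}(B,B')\ge \min(\delta_B,\delta_{B'})/C. \tag{2.2}$$

By (2.1) and (2.2) we can fix $N$ so large that $V_N\Subset V$ and
$$\text{every set }\beta_B(\overline V)\text{ that meets }\overline{V_N}\text{ lies in }V. \tag{2.3}$$
Put $U_k=V_{kN}$ and $U_k(B)=\beta_B(U_k)$ for $k\geq 0$. These are nested Jordan domains shrinking to $\overline D$ and to $\overline B$.

For a deformation $\psi$ of $g$, let $W(\psi)$ be the modulus of the family of curves crossing the annulus $\psi(U_0\setminus\overline D)$. The map $\psi g\psi^{-1}$ is holomorphic on $\psi(Y)$. Therefore the curves crossing $\psi(U_k(B)\setminus\overline B)$ have modulus $q^kW(\psi)$, where $q=d_0^N$.

### 2.2. The modulus estimate

The next lemma shows that the single number $W(\psi)$ controls $\psi$ at all scales, however large its dilatation is.

**Lemma 2.1.** *Let $\psi$ be a deformation of $g$, let $k\ge0$, and let $0<t\le R$. Let $\Delta$ be a family of curves in $Y$, of diameter at least $t$, all lying in one disk of radius $R$. Suppose that no curve of $\Delta$ meets a bubble $B$ while lying in $U_k(B)$. Then*
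$$\operatorname{Mod}\psi(\Delta)\le C\,(R/t)^2\,(1+q^kW(\psi)).$$

*Proof.* Let $\mathbb B$ be the disk. Let $\rho_B$ be the extremal metric of $\psi(U_k(B)\setminus\overline B)$. It has area $q^kW(\psi)$ and gives length at least $1$ to each crossing curve. Let $\rho_0=\|D\psi^{-1}\|$ on $\psi(\mathbb B\setminus\mathcal B_g)$, and $\rho_0=0$ elsewhere. Its area is at most $\pi R^2$, since $\psi$ is conformal almost everywhere outside $\mathcal B_g$. Define
$$\rho=\rho_0+\sup_B\ \min(\delta_B,t)\,\rho_B ,$$
where $B$ runs over the bubbles meeting $\mathbb B$.

The bubbles with $\delta_B\le t$ satisfy $\sum\delta_B^2\le CR^2$ by (2.1). There are at most $C(R/t)^2$ others by (2.2). So $\rho$ has area at most $CR^2(1+q^kW(\psi))$.

It remains to show that $\psi(\alpha)$ has $\rho$-length at least $t/C$ for $\alpha\in\Delta$. By Fuglede's theorem [V, §28] we may discard a family of modulus zero, and assume that the $\rho_0$-length of $\psi(\alpha)$ is at least the length of the part of $\alpha$ outside $\mathcal B_g$.

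Choose an orthogonal projection $p$ onto a line such that $p(\alpha)$ has length at least $t$. If the $\rho_0$-length is at least $t/2$, we are done. Otherwise finitely many bubbles meeting $\alpha$ have projections covering a set of measure greater than $t/2$. By the Vitali lemma, we can select some of them so that the intervals $p(U_0(B))$ are pairwise disjoint and have total length at least $t/6$.

For the selected bubbles $\sum\delta_B\ge t/C$. Their annuli $U_k(B)\setminus\overline B$ are pairwise disjoint, and by hypothesis $\alpha$ crosses each of them. So the $\rho$-length is at least $\sum\min(\delta_B,t)\ge t/C$. ∎

**Lemma 2.2.** *There is $L>1$ with the following property. Let $x\in\overline Y$ and $t_0>0$. Suppose that $x\notin U_1(B)$ for every bubble $B$ meeting $\{|z-x|\le t_0\}$; this always holds if $x\in\partial D$. Let $\Delta$ be the family of curves in $Y$ joining $\{|z-x|\le t_0L^{-n}\}$ to $\{|z-x|\ge t_0\}$. Then, for every deformation $\psi$,*
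$$\operatorname{Mod}\psi(\Delta)\le C(1+W(\psi))/n.$$

*Proof.* If $x\notin U_1(B)$, the Koebe theorem gives $\operatorname{diam}U_2(B)\le C\operatorname{dist}(x,U_2(B))$. So for a fixed large $L$, such a set $U_2(B)$ contains no curve crossing an annulus $\{t<|z-x|<Lt\}$. Apply Lemma 2.1, with $k=2$, in $n$ disjoint annuli of this form, and use the series law. ∎

Let $\mathcal Q_M$ be the set of orientation-preserving homeomorphisms $m$ of $\mathbb T$ that fix the cube roots of unity and satisfy $|m(I)|\le M|m(I')|$ for adjacent arcs $I,I'$ of equal length. The lifts of these maps form a compact convex set for the uniform norm.

For a deformation $\psi$ of $g$, let $\lambda_\psi:\mathbb D\to\psi(Y)$ be the Riemann map for which
$$m_\psi=\lambda_\psi^{-1}\circ\psi\circ\tau|_{\mathbb T}$$
fixes the cube roots of unity.

**Lemma 2.3.** *For each $W_0$ there is $M$, depending only on $W_0$ and $g$, such that $W(\psi)\le W_0$ implies $m_\psi\in\mathcal Q_M$.*

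*Proof.* Divide $\mathbb T$ into four arcs that make $\mathbb D$ a conformal square. Let $I,J$ be the images under $\tau$ of two opposite sides, with $\operatorname{diam}I\le\operatorname{diam}J$. Since $\tau$ is quasiconformal, $\operatorname{dist}(I,J)\ge t:=\operatorname{diam}(I)/C$.

Every curve in $Y$ from $I$ to $J$ has an initial piece of diameter $t$. This piece starts on $\partial D$, so it lies in no $U_0(B)$. By Lemma 2.1, the image under $\psi$ of this family has modulus at most $C(1+W_0)$. The same holds for the other pair of sides. So $m_\psi$ takes squares to quadrilaterals whose moduli are bounded above and below. This gives a uniform quasisymmetry bound [BA]. ∎

## 3. The skinning map

Let $\hat m$ denote the Douady–Earle extension of a circle homeomorphism $m$. We use the following properties from [DE].

- The extension is a conformally natural homeomorphism of $\overline{\mathbb D}$.
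- It is quasiconformal, with a quantitative bound, if $m$ has some quasiconformal extension.
- If homeomorphisms $m_j$ converge uniformly to a homeomorphism $m$, then $\hat m_j\to\hat m$ uniformly on $\overline{\mathbb D}$, and the derivatives converge locally uniformly in $\mathbb D$.

We also use Radó's theorem [P, Theorem 2.11]: if parametrized Jordan curves converge uniformly to a parametrized Jordan curve, the normalized Riemann maps converge uniformly on $\overline{\mathbb D}$.

Fix three points outside $D_f$. For $m\in\mathcal Q_M$, let $\phi_m$ be the deformation of $f$ that fixes these points and has the same Beltrami coefficient as $\hat m\circ\gamma_f^{-1}$ on $D_f$. Then
$$\kappa_m=\phi_m\circ\gamma_f\circ\hat m^{-1}:\mathbb D\to\phi_m(D_f)$$
is conformal.

For $0<r<1$, let $X_{m,r}$ be the complement of $\kappa_m(r\overline{\mathbb D})$. It is a Jordan domain with analytic boundary. Choose a Riemann map $\Pi:\mathbb D\to X_{m,r}$, and set
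$$\nu(\zeta)=\Pi^{-1}\big(\kappa_m(r\,m(\bar\zeta))\big),\qquad \Theta=\Pi\circ\hat\nu\circ\gamma_g^{-1}:D\to X_{m,r}.$$
The map $\Theta$ is quasiconformal and does not depend on the choice of $\Pi$. It satisfies
$$\Theta(\tau(\zeta))=\kappa_m(r\,m(\zeta))\qquad(\zeta\in\mathbb T). \tag{3.1}$$

Let $\psi_{m,r}$ be a deformation of $g$ with the same Beltrami coefficient as $\Theta$ on $D$. The *skinning map* is
$$\sigma_r(m)=m_{\psi_{m,r}}.$$

**Lemma 3.1.** *The map $\sigma_r$ is continuous on $\mathcal Q_M$. If $\sigma_r(m)=m$, then $\psi=\psi_{m,r}$ can be normalized so that $\psi=\Theta$ on $\overline D$ and $\lambda_\psi(z)=\kappa_m(rz)$.*

*Proof.* Let $m_j\to m$. The Beltrami coefficients of $\phi_{m_j}$ converge pointwise, with uniformly bounded dilatation. So $\phi_{m_j}\to\phi_m$, and $\kappa_{m_j}\to\kappa_m$ locally uniformly. By Radó's theorem, $\nu_j\to\nu$ for suitably normalized $\Pi_j$.

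The maps $z\mapsto\kappa_{m_j}(rz)$ extend quasiconformally to the sphere, with a bound depending only on $r$. Hence the $\hat\nu_j$ are uniformly quasiconformal, and their Beltrami coefficients converge pointwise. So the normalized maps $\psi_{m_j,r}$ converge uniformly, and Radó's theorem gives $\sigma_r(m_j)\to\sigma_r(m)$.

Suppose $\sigma_r(m)=m$. Consider $\Theta\circ\psi^{-1}$ on $\psi(\overline D)$, and $w\mapsto\kappa_m(r\lambda_\psi^{-1}(w))$ on $\psi(\overline Y)$. By (3.1) they agree on the common boundary. Together they form a homeomorphism of the sphere which is conformal off a quasicircle, hence a Möbius map. Compose $\psi$ with it. ∎

**Proposition 3.2.** *Under the hypotheses of the Main Theorem there is $W_0$, depending only on $g$ and $d_1$, with the following property. For every $M$ there is $r(M)<1$ such that $W(\psi_{m,r})\le W_0$ whenever $m\in\mathcal Q_M$ and $r(M)<r<1$.*

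We prove this in §4. Take $M$ as given by Lemma 2.3 for this $W_0$. Then $\sigma_r$ maps $\mathcal Q_M$ into itself for $r>r(M)$. By Schauder's theorem, it has a fixed point.

## 4. A priori bounds

### 4.1. The case where $g$ is a polynomial

Here the bound holds for all deformations.

**Theorem 4.1 (Bounded image).** *If $g$ is a separated marked polynomial, then $W(\psi)$ is bounded over all deformations $\psi$ of $g$.*

*Proof.* Let $\mathcal K\supset\mathcal B_g$ be the filled Julia set. We claim that there is a finite set $Z\subset\partial D$ which meets every continuum in $\mathcal K$ joining $\overline D$ to the complement of $U_0$.

Suppose first that $\mathcal K$ is connected. By [RY], $\mathcal K$ is the union of $\overline D$ and limbs $L_x$, $x\in\partial D$, with $L_x\cap\overline D=\{x\}$. If $L_x\neq\{x\}$, two external rays landing at $x$ cut off exactly $L_x\setminus\{x\}$ from $\mathcal K$. So $L_x\setminus\{x\}$ is open in $\mathcal K$ and closed in $\mathcal K\setminus\{x\}$. Finitely many of these sets cover the compact set $\mathcal K\setminus U_0$, and their roots form the required set $Z$.

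In general, the component of $\mathcal K$ containing $D$ is the filled Julia set of a polynomial-like restriction of $g$. The claim then follows from the connected case by straightening [DH].

Let $t_0=\frac12\operatorname{dist}(\partial D,\partial U_0)$, and fix $n$. Divide the curves crossing $U_0\setminus\overline D$ into two families.

The first family consists of the curves that come within $t_0L^{-n}$ of $Z$. By Lemma 2.2, its image under $\psi$ has modulus at most $C\,|Z|\,(1+W(\psi))/n$.

Each remaining curve contains a point at distance at least $\eta$ from $\mathcal K$, where $\eta>0$ depends only on $g$ and $n$. Otherwise a Hausdorff limit of such curves would contradict the claim. The curve therefore has a piece of length $\eta$ in $Y\setminus\mathcal K$, where $\psi$ is conformal. So the image of the second family has modulus at most $\operatorname{area}(Y)/\eta^2$.

Choose $n$ with $C|Z|/n\le\frac12$. Then
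$$W(\psi)\le\tfrac12\big(1+W(\psi)\big)+\operatorname{area}(Y)/\eta^2 .$$
Since $W(\psi)$ is finite, this bounds it. ∎

### 4.2. The case where $f$ is a polynomial

Write $\phi=\phi_m$ and $\kappa=\kappa_m$. Let $X$ be the Jordan domain $\phi(\widehat{\mathbb C}\setminus\overline{D_f})$. Parametrize $\Gamma=\partial X$ by
$$\zeta\mapsto\phi(\gamma_f(\zeta))=\kappa(m(\zeta)).$$
Let $\omega$ be the harmonic measure of $X$ at $\phi(\infty)$, transported to $\mathbb T$. We normalize arc length so that $|\mathbb T|=1$.

**Lemma 4.2.** *For every arc $I$ we have $\omega(I)\ge |I|^a/d_1$, where $a=\log d_1/\log d_0$.*

*Proof.* The map $F=\phi f\phi^{-1}$ is holomorphic on $X$, and $F^{-1}(X)\subset X$. Let $I$ be an open arc with $|I|\le1/d_0$, and let $I'$ be its image under $\zeta\mapsto\zeta^{d_0}$. Let $h_I(z)$ be the harmonic measure of $I$ seen from $z\in X$.

The function
$$H(w)=\sum_{F(z)=w}h_I(z),$$
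with multiplicities counted, is harmonic and nonnegative on $X$. Since $F$ is open, $H$ has lower limit at least $1$ at each point of $I'$. Hence $H\ge h_{I'}$.

Evaluating at the totally invariant point $\phi(\infty)$ gives $d_1\omega(I)\ge\omega(I')$. So arcs of length $d_0^{-n}$ have measure at least $d_1^{-n}$, and the lemma follows. ∎

**Lemma 4.3.** *For $m\in\mathcal Q_M$ and $r$ close enough to $1$, depending on $M$, there is a continuous function $\Xi:\overline{X_{m,r}}\to\mathbb C$ in $W^{1,2}(X_{m,r})$ such that $\Xi\circ\Theta$ is the identity on $\partial D$ and $\int|\nabla\Xi|^2\le C$. The constant $C$ does not depend on $M$.*

*Proof.* For $1<s<2$, put $\tau_s(z)=\tau(sz)$. These maps are uniformly quasiconformal, and they are real-analytic on $\mathbb T$. Define $\Xi_s$ in three pieces.

- On $X$, it is harmonic, with boundary value $\tau_s(\zeta)$ at $\kappa(m(\zeta))$.
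- For $\sqrt r\le|z|\le1$, put $\Xi_s(\kappa(z))=\tau_s(\hat m^{-1}(z))$.
- For $r\le|z|\le\sqrt r$, put $\Xi_s(\kappa(z))=\Xi_s(\kappa(r/\bar z))$.

Then $\Xi_s$ is continuous, and $\Xi_s(\Theta(\tau(\zeta)))=\tau_s(\zeta)$ by (3.1).

The maps $\hat m^{-1}$, $m\in\mathcal Q_M$, are uniformly quasiconformal and equicontinuous. So the Dirichlet integral over the two annuli is at most $1$ when $r$ is close to $1$, uniformly in $m$ and $s$.

By Douglas's formula, the Dirichlet integral over $X$ is comparable to
$$\iint\frac{|\tau_s(\zeta)-\tau_s(\zeta')|^2}{d_\omega(\zeta,\zeta')^2}\,d\omega(\zeta)\,d\omega(\zeta'),$$
where $d_\omega$ is the smaller of the $\omega$-measures of the two arcs between the points.

Cover the complement of the diagonal by the products $I\times I'$ of non-adjacent dyadic arcs of length $2^{-k}$, $k\geq2$, whose parents are adjacent. Each $I$ occurs a bounded number of times. By Lemma 4.2, both gaps between $I$ and $I'$ have measure at least $2^{-ak}/d_1$. Hence
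$$\iint_{I\times I'}d_\omega^{-2}\,d\omega\,d\omega\le Ck .$$

Let $Q_I=\{t\zeta:\zeta\in I,\ 1-2^{-k}<t<1\}$. By quasisymmetry, the numerator is at most $C\operatorname{area}\tau_s(Q_I)$ on $I\times I'$. The derivative of $\tau$ is locally in $L^p$ for some $p>2$. So the sum of these areas over the arcs of length $2^{-k}$ is at most $C\theta^k$, for some $\theta<1$. The integral is therefore at most $C\sum_k k\theta^k$.

We must check that $\Xi_s$ is a Sobolev function across $\Gamma$, since we do not know that $\Gamma$ is removable. Let $v$ be its real or imaginary part, and work in a local chart. The restriction of $v$ to $\Gamma$ is finite-to-one, because $\tau_s$ is real-analytic on $\mathbb T$. By Fubini's theorem, $v(\Gamma\cap\ell)$ has measure zero for almost every line $\ell$ parallel to a coordinate axis. For a segment $[b,c]$ of almost every such line, it follows that
$$|v(c)-v(b)|\le\int_{[b,c]\setminus\Gamma}|\nabla v| .$$
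So $v$ is absolutely continuous on these lines, with derivative zero almost everywhere on $\Gamma$. Thus $\Xi_s\in W^{1,2}$, and its Dirichlet integral is at most $C$.

As $s\to1$, the functions $\Xi_s$ converge uniformly. Their limit $\Xi$ has the required properties. ∎

*Proof of Proposition 3.2.* If $g$ is a marked polynomial, apply Theorem 4.1. Suppose that $f$ is one, and let $\psi=\psi_{m,r}$.

Fix a smooth function $u$ which equals $1$ near $\overline D$ and is supported in $U_1$. For each bubble $B$, extend $u\circ\beta_B|_{\partial D}$ to a $C\delta_B$-Lipschitz function $u_B$ on $\mathbb C$.

Take finitely many bubbles meeting $U_1$; they lie in $U_0$ by (2.3). For each such $B$, of generation $n$, replace $u\circ\psi^{-1}$ on $\psi(B)$ by
$$u_B\circ\Xi\circ\Theta\circ g^n\circ\psi^{-1}.$$
The boundary values are unchanged. The map $\Theta\circ g^n\circ\psi^{-1}:\psi(B)\to X_{m,r}$ is conformal, so the new Dirichlet integral on $\psi(B)$ is at most $C\delta_B^2$.

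Quasicircles are removable for continuous Sobolev functions. So we obtain a function in $W^{1,2}$ which equals $1$ on $\psi(\partial D)$ and $0$ on $\psi(\partial U_0)$. Therefore
$$W(\psi)\le\int|\nabla u|^2+C\sum_B\delta_B^2+K(\psi)\int_{\text{unmodified bubbles}}|\nabla u|^2,$$
where $K(\psi)$ is the maximal dilatation. The last term tends to zero as more bubbles are modified. ∎

## 5. Compactness argument

Choose $r_j\to1$ and fixed points $m_j\in\mathcal Q_M$ of $\sigma_{r_j}$. We pass to subsequences freely, and assume $m_j\to m$. Then
$$\phi_j:=\phi_{m_j}\to\phi:=\phi_m,\qquad \kappa_j:=\kappa_{m_j}\to\kappa:=\kappa_m .$$
Put $\Omega=\phi(D_f)=\kappa(\mathbb D)$, and let $\Omega^c$ be its complement.

Normalize $\psi_j=\psi_{m_j,r_j}$ as in Lemma 3.1. The Riemann maps $\lambda_j(z)=\kappa_j(r_jz)$ of $\psi_j(Y)$ converge locally uniformly to $\kappa$. The domains $\psi_j(Y)$ omit the three normalization points. Set
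$$\chi_j=\lambda_j^{-1}\circ\psi_j:\overline Y\to\overline{\mathbb D}.$$
Then $\chi_j\circ\tau=m_j$ on $\mathbb T$, and $W(\psi_j)\le W_0$.

**Lemma 5.1.**

(a) *The maps $\chi_j$ are equicontinuous at every point of $\partial D\cup\Lambda_g$.*

(b) *Suppose $x_j\to x$ and $\chi_j(x_j)\to z$ along a subsequence. Then $z\in\mathbb T$ if and only if $x\in\partial D$.*

(c) *Suppose in addition that $z\in\mathbb D$, $y_j\to y\ne x$ and $\chi_j(y_j)\to z$. Then $x$ and $y$ lie in the closure of one bubble.*

*Proof.* (a) Let $x\in\partial D\cup\Lambda_g$. Fix a closed arc $I\subset\partial D$ not containing $x$. The arcs $\chi_j(I)$ have diameters bounded below. We claim that the curves in $Y$ from a small neighborhood of $x$ to $I$ have images of small modulus under $\chi_j$, uniformly in $j$.

If $x\in U_1(B)$ for only finitely many bubbles $B$, this follows from Lemma 2.2 with $t_0$ small.

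Otherwise infinitely many of the annuli $U_0(B)\setminus\overline{U_1(B)}$ separate $x$ from $\partial D$. Their diameters tend to zero, so infinitely many of them are pairwise disjoint. The image of each under $\psi_j$ is conformally equivalent to $\psi_j(U_0\setminus\overline{U_1})$. By (2.3) and Lemma 2.1, the curves crossing this annulus have uniformly bounded modulus. The claim follows from the series law.

The curves in $\mathbb D$ joining two continua of definite diameter in $\overline{\mathbb D}$ have definite modulus. So the claim shows that short paths in $\overline Y$ starting at $x$ have uniformly small images. This proves (a).

(b) If $x\in\partial D$, then $z\in\mathbb T$ by (a). Suppose that $x\in Y$ and $z\in\mathbb T$. Consider the arcs
$$\{|w-z|=\epsilon\}\cap\mathbb D,\qquad |\chi_j(x_j)-z|<\epsilon<\tfrac12 .$$
The modulus of this family tends to infinity with $j$.

Their preimages under $\chi_j$ are crosscuts of the Jordan domain $Y$. Each separates $x_j$ from a boundary arc of definite size, so their diameters are bounded below. A crosscut lies in no $U_0(B)$. This contradicts Lemma 2.1.

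(c) The circles in $\mathbb D$ centered at $z$ and enclosing $\chi_j(x_j)$ and $\chi_j(y_j)$ form a family whose modulus tends to infinity. Their preimages enclose $x_j$ and $y_j$, so they have diameters bounded below.

Fix $k$. By Lemma 2.1, for large $j$ one of these preimages lies in some $U_k(B)$, and then $x_j,y_j\in U_k(B)$. Only finitely many bubbles are large enough for this. Hence there is one $B$ with $x,y\in\overline{U_k(B)}$ for all $k$, that is, $x,y\in\overline B$. ∎

We may assume that the graphs of the $\psi_j$ converge, in the Hausdorff metric, to a compact set $\mathcal R\subset\widehat{\mathbb C}\times\widehat{\mathbb C}$. Both projections of $\mathcal R$ are onto. Write $x\sim w$ if $(x,w)\in\mathcal R$. Since $\lambda_j\to\kappa$, Lemma 5.1 gives:

- **(R1)** If $x\sim w$, then $x\in Y$ if and only if $w\in\Omega$.
- **(R2)** Each point of $\Lambda_g$ is related to only one point.
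- **(R3)** Distinct points related to the same $w\in\Omega$ lie in the closure of one bubble.

**Lemma 5.2.** *After passing to a subsequence, the following hold.*

(a) *There is a connected neighborhood $O$ of $\Omega^c$ such that, for each bubble $B$, the maps $b_{B,j}=\psi_j\beta_B\psi_j^{-1}$ converge locally uniformly on $O$ to a univalent map $b_B$.*

(b) *The maps $G_j=\psi_jg\psi_j^{-1}$ converge locally uniformly on $\Omega$ to a meromorphic function $G$. If $B$ has generation one, then $G\circ b_B$ is the identity on $O$.*

*Proof.* (a) By (R1), the sets $\psi_j(\widehat{\mathbb C}\setminus U_0)$ eventually stay in a compact subset of $\Omega$. So there is a connected neighborhood $O$ of $\Omega^c$ contained in $\psi_j(U_0)$ for all large $j$. The maps $b_{B,j}$ are univalent on $O$ and omit three fixed points. By a diagonal argument they converge for every $B$.

By (R1) again, if $k$ is large then all points related to points of $\overline{U_k}$ lie in $O$. If $b_B$ were a constant $w$, every point of $U_k(B)$ would be related to $w$. This contradicts (R1) and (R3). So $b_B$ is univalent.

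(b) Let $w\in\Omega$. Suppose first that $w$ is not related to any point in the closure of a bubble of generation one. Then, for large $j$, the map $G_j$ sends a fixed neighborhood of $w$ into $\psi_j(Y)$. So it omits three fixed points there.

Suppose instead that $x\sim w$, with $x\in\overline B$ and $B$ of generation one. Choose $x_j\to x$ with $\psi_j(x_j)\to w$. Then
$$\psi_j(x_j)=b_{B,j}\big(\psi_j(g(x_j))\big),$$
and the points $\psi_j(g(x_j))$ accumulate only on $\Omega^c$. So $w\in b_B(\Omega^c)$, and near $w$ the maps $G_j=b_{B,j}^{-1}$ converge.

In both cases the sequence is normal near $w$. The last assertion follows from $G_j\circ b_{B,j}=\mathrm{id}$. ∎

## 6. The proof of the Main Theorem

### 6.1. The realization of the gluing

Let $F=\phi f\phi^{-1}$. This map is quasiregular on the sphere, and $\bar\partial F=0$ almost everywhere on $\Omega^c$. Extend $G$ to the sphere by setting $G=F$ on $\Omega^c$. We show that $G$ is rational.

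On $\Omega$ we have $F=\kappa F_0\kappa^{-1}$, where $F_0(z)=\hat m\big(\hat m^{-1}(z)^{d_0}\big)$. Consider the maps
$$E_j=\lambda_j^{-1}G_j\lambda_j=\chi_j\,g\,\chi_j^{-1}.$$
By Lemma 5.1(b) there is $s<1$ such that, for large $j$, the map $E_j$ sends $\{s<|z|<1\}$ holomorphically into $\{\frac12<|z|<1\}$. Its boundary values on $\mathbb T$ are $m_j\big(m_j^{-1}(z)^{d_0}\big)$.

By reflection and normality, $E=\kappa^{-1}G\kappa$ extends holomorphically across $\mathbb T$, and $E=F_0$ on $\mathbb T$. Since $E$ preserves the two sides of $\mathbb T$, it has no critical point there.

Near any point of $\mathbb T$, the map $F_0\circ E^{-1}$, extended by reflection, is quasiconformal and fixes an arc of $\mathbb T$ pointwise. So it moves nearby points of $\mathbb D$ a bounded hyperbolic distance. Consequently the hyperbolic distance in $\Omega$ between $G(w)$ and $F(w)$ stays bounded as $w\to\partial\Omega$. Since $F(w)\to\partial\Omega$, their spherical distance tends to zero. Thus $G$ is continuous on the sphere.

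Near $\partial\Omega$, the restriction of $G$ to $\Omega$ has bounded valence, so its spherical Dirichlet integral there is finite. In local coordinates at a point of $\partial\Omega$, the function $G-F$ is therefore continuous, has square-integrable derivatives on $\Omega$, and vanishes on $\Omega^c$. Such a function belongs to $W^{1,2}$, and its derivatives vanish almost everywhere on $\Omega^c$. To see this, replace its real and imaginary parts $v$ by $\operatorname{sign}(v)(|v|-\epsilon)_+$, and let $\epsilon\to0$.

Hence $G\in W^{1,2}$ and $\bar\partial G=0$ almost everywhere. By Weyl's lemma, $G$ is rational. Since $\phi$ is a deformation of $f$ whose dilatation is bounded in terms of $M$, part (1) follows.

The convergence $G_j\to G$ on $\Omega$ gives
$$x\in Y,\ x\sim w\quad\Longrightarrow\quad g(x)\sim G(w). \tag{6.1}$$

To compute the degree, take $w\in\Omega^c$ which is not a critical value of $G$ or $F$. It has $d_1$ preimages in $\Omega^c$, because $F(\Omega)=\Omega$.

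By (6.1) and (R1), each preimage in $\Omega$ is related to a point in the closure of a bubble $B$ of generation one. By the proof of Lemma 5.2(b), it equals $b_B(w)$. There are $d_2-d_0$ such bubbles. The domains $b_B(O)\subset\Omega$ are pairwise disjoint, since the $b_{B,j}$ have disjoint images. So $\deg G=d_1+d_2-d_0$.

If $x\sim w$, then (6.1) and (R1) show that $x\in\Lambda_g$ if and only if $w\in\Lambda_G$. By (R2) and (R3), the relation restricts to a bijection $\psi:\Lambda_g\to\Lambda_G$. This bijection and its inverse are continuous because $\mathcal R$ is compact. It is a conjugacy by (6.1). On a Fatou component outside $\mathcal B_g$, it is a locally uniform limit of the conformal maps $\psi_j$. This proves (2).

### 6.2. The gluing curve

Suppose that $D_f$ is a Jordan domain. Then $\kappa_j=\phi_j\gamma_f\hat m_j^{-1}$ and $\lambda_j$ converge to $\kappa$ uniformly on $\overline{\mathbb D}$. So the parametrized curves $\lambda_j\circ m_j$ converge uniformly to $\phi\circ\gamma_f|_{\mathbb T}$.

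By Radó's theorem and the continuity of the Douady–Earle extension, the maps $\psi_j|_{\overline D}=\Theta_j$ converge uniformly to a homeomorphism from $\overline D$ onto $\Omega^c$. Together with Lemma 5.1(a), this shows that the $\psi_j$, as maps of the sphere, are equicontinuous at every point of $\overline D$.

For a bubble $B$ of generation $n$, we have $\psi_j=b_{B,j}\circ\psi_j\circ g^n$ near $\overline B$. So the $\psi_j$ are equicontinuous at every point of $\overline B$, and their limit is injective on $\overline B$.

The sphere is the union of $\overline D$, the closed bubbles and $\Lambda_g$. Hence $\mathcal R$ is the graph of a continuous map $\psi$. It is injective by (R1) and (R3), so it is a homeomorphism. The identities in (3) follow from (R1), (3.1) and (6.1), by continuity. This proves (3).

### 6.3. Rigidity for $G$

Assume the hypotheses of the last assertion of the theorem. Let $(G,\phi,\psi)$ and $(G',\phi',\psi')$ both satisfy (1)–(3). Put $\Omega=\phi(D_f)$ and $S=\phi(\widehat{\mathbb C}\setminus\mathcal B_f)$.

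Since $g$ is hyperbolic, there is a finite union $T\subset\psi(\operatorname{int}\Lambda_g)$ of disjoint closed analytic disks such that $G(T)\subset T$ and the interior of $T$ contains the closure of the critical orbits starting in $\Omega$. By independence, all other critical orbits of $G$ lie in $S$.

Define a homeomorphism $H$ by
$$H=\phi'\phi^{-1}\ \text{ on }\Omega^c,\qquad H=\psi'\psi^{-1}\ \text{ on }\overline\Omega .$$
It conjugates $G$ to $G'$, except on the finitely many domains which $G$ maps to the opposite side of $\partial\Omega$. These are Jordan domains disjoint from $S\cup T$, and $G$ maps the closure of each one homeomorphically.

Replace $H$ by $G'^{-1}HG$ on these domains. We obtain a homeomorphism $H_1$ with $G'H_1=HG$. By the Alexander trick, $H_1$ is isotopic to $H$ relative to $S\cup T$.

The map $\phi'\phi^{-1}$ is quasiconformal on the whole sphere, and $H$ is conformal near $T$. So $H$ is isotopic, relative to $\Omega^c\cup T$, to a quasiconformal map $h_0$. Lifting the isotopies gives homeomorphisms $h_n$, all with the same maximal dilatation, such that
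$$G'h_{n+1}=h_nG,\qquad h_{n+1}=h_n\ \text{ on }G^{-n}(S\cup T).$$

We claim that $\bigcup_nG^{-n}(S\cup T)$ has full measure. The orbit of any other point visits $\Omega$ infinitely often. Every orbit of $g$ in $U_1\setminus\overline D$ reaches $U_0\setminus U_1$ without leaving $Y$. So our orbit visits $\psi(\widehat{\mathbb C}\setminus U_1)\setminus T$ infinitely often. This set is at a positive distance from the postcritical set of $G$.

The Julia set of $G$ is not the whole sphere, so almost every point in it has an orbit converging to the postcritical set [Mc2, Theorem 3.9]. Thus the exceptional points in the Julia set form a null set.

An exceptional point in the Fatou set would land in a rotation domain meeting $\Omega$. The boundary of such a domain lies in the postcritical set and in the Julia set, hence in $S\subset\Omega^c$. The domain would therefore contain $\Omega$. This is impossible, since $\Omega$ contains an attracting cycle. The claim follows.

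So the $h_n$ converge to a quasiconformal conjugacy $h$ from $G$ to $G'$, with $h=H$ on $S\cup T$. We have $\bar\partial h=0$ almost everywhere on $S\cup T$, and hence on all its preimages. By the claim, $h$ is a Möbius map. This completes the proof of the Main Theorem. ∎
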